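# Dispersive Shock Waves in Lattices: A Derivation of the Planar Reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Along a ray $n/t=c$, a dispersive shock wave (DSW) of a discrete conservation law traces a closed loop in the phase plane. Chong, Herrmann and Kevrekidis observed numerically that these loops are nested and that a fitted planar ODE reproduces them. We derive such an ODE from the lattice. It is explicit for every strictly convex potential and has three parameters. We prove an error bound at finite amplitude that is uniform up to the solitary wave limit. The error vanishes for a family of integrable lattices that includes the Kac–van Moerbeke lattice. For a step of any size, and any sufficiently small smooth perturbation of that lattice, we then construct the DSW of the full Whitham equations. Its loops are strictly nested, and they are the orbits of one autonomous planar ODE.

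## I. Introduction

A step in a dispersive medium typically spreads into a modulated wave train, with small harmonic waves at one edge and a solitary wave at the other. Such a DSW is described by a self-similar solution of Whitham's modulation equations [1,2]. In a lattice, the underlying periodic waves solve an advance-delay equation, so even the coefficients of the modulation equations are usually unknown.

Chong, Herrmann and Kevrekidis [3] proposed a way around this difficulty. In simulations of a discrete conservation law they found nested loops in the $(u,\dot u)$ plane, and they fitted each loop by a quartic energy relationship. The fit outperformed two quasi-continuum models. They left open where the planar structure comes from and whether a better ODE can be derived.

Later work on lattice DSWs has used quasi-continuum models and El's fitting method [4–7], or approximation by integrable equations [8]. Sprenger et al. [5] point out that it is not known where the modulation equations of this lattice are hyperbolic or genuinely nonlinear. Complete modulation solutions are available for the integrable Toda and Volterra lattices [9–11]. For non-integrable Hamiltonian PDEs, Ref. [12] analyzes the two edges separately and poses the problem of connecting them. Rigorous reductions of lattice waves to ODEs, such as [13], concern small amplitudes.

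This paper has two goals. The first is to derive the planar ODE and bound its error, without assuming long waves. The second is to prove the observed nesting for DSWs of arbitrary strength in lattices that need not be integrable. Section II states the problem, and Sec. III derives the ODE. Section IV treats the Kac–van Moerbeke (KvM) potential, and Sec. V constructs the DSW for its perturbations. Section VI concludes. Three appendices contain the technical parts of the proofs.

## II. Model Equations and Problem Statement

We consider the lattice
$$2\dot u_n+\Phi'(u_{n+1})-\Phi'(u_{n-1})=0,\tag{1}$$
where $\Phi$ is smooth and $\Phi''>0$ on the range of the solution. Put $p=\Phi'(u)$ and define $a$ by $a(p)=\Phi''(u)$. Then
$$2\dot p_n=-a(p_n)(p_{n+1}-p_{n-1}).\tag{2}$$

A *wave train* is a solution $p_n(t)=p(t-nr)$ in which $p$ is even and $L$-periodic, $\dot p<0$ on $(0,L/2)$, and $0<r<L/2$. Its speed is $1/r$, its frequency is $\Omega=2\pi/L$, and its wavenumber is $K=r\Omega\in(0,\pi)$. Even unimodal waves were constructed in [14].

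Every traveling wave has the two first integrals
$$\beta=u_n(t)-\tfrac12\int_t^{t+r}(p_n+p_{n+1})\,d\tau,\qquad h=\Phi(u_n(t))-\tfrac12\int_t^{t+r}p_np_{n+1}\,d\tau .\tag{3}$$
Angle brackets denote averages over a period, and $J=\frac12\langle p_np_{n+1}\rangle$. In the slow variables $X,T$, the modulation equations are [3,5]
$$\langle u\rangle_T+\langle p\rangle_X=0,\qquad \langle\Phi\rangle_T+J_X=0,\qquad K_T+\Omega_X=0 .\tag{4}$$

Consider a curve of wave trains along which, for some scalar function $\nu$,
$$d\big(L,\,-L\langle p\rangle,\,-LJ\big)=\nu\,d(r,\beta,h).\tag{5}$$
Averaging (3) gives $\langle u\rangle=\beta+r\langle p\rangle$ and $\langle\Phi\rangle=h+rJ$. With $\omega=(d\beta+\langle p\rangle dr,\ dh+J\,dr,\ \Omega\,dr)$, it follows that
$$d(\langle u\rangle,\langle\Phi\rangle,K)=(1-\nu r/L)\,\omega,\qquad d(\langle p\rangle,J,\Omega)=-(\nu/L)\,\omega .\tag{6}$$
The curve is therefore a self-similar solution of (4), with
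$$X/T=c=\frac{\nu}{\nu r-L},$$
provided $c$ has nonzero derivative along it. By a DSW for the step $u_->u_+$ we mean such a solution that joins the constant $u_-$ to a solitary wave with background $u_+$.

## III. A Derived Planar ODE

On a wave train, write $p=p_n$ and define
$$f=\tfrac12a(p)(p_{n+1}-2p+p_{n-1}),\qquad g=\tfrac12a(p)(p_{n+1}-p)(p-p_{n-1}).$$
Both are even about the crest, so they are functions of $p$ on the range $I$ of the wave. Equation (2) gives
$$\dot p^2=f^2+2ag.\tag{7}$$
We will show that $f$ and $g$ are nearly determined by one explicit function. Choose antiderivatives with $A'=a$ and $B'=A$. For a quadratic polynomial $q$, set
$$W(p)=q(p)-6B(p),\qquad P(u)=\frac{W(p)}{a(p)}+\frac{W'(p)^2}{8a(p)^2}.\tag{8}$$
The reduced equation is $\ddot u=P'(u)$, with energy relationship $\dot u^2/2=P(u)$. Its parameters are the three coefficients of $q$. For the potential $\Phi=u^2/2+u^4/4$ of [3], for example,
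$$B=\tfrac12u^2+\tfrac54u^4+\tfrac{13}{10}u^6+\tfrac{27}{40}u^8 .$$

Let $H$ be the length of $I$, and put
$$\bar a=\max_I a,\qquad M=\max_I|a'''|,\qquad \delta=MH^3/\bar a .$$

**Theorem 1.** *For $\Lambda\ge1$ and $K_0<\pi$ there is a constant $C=C(\Lambda,K_0)$ with the following property. Take any potential and any wave train with $K\le K_0$ and $\bar a\le\Lambda\min_I a$. Fix $q$ by requiring $W'=2f$ at both ends of $I$ and $W=g$ at the upper end. Then, for all $t$,*
$$\big|\tfrac12\dot u^2-P(u)\big|\le C\,\delta(1+\delta)\max\dot u^2 .\tag{9}$$

No regression is needed: $q$ is determined by the crest value, the trough value and their lattice neighbors. There is no lower bound on $K$, so the estimate is uniform as the leading edge of a DSW is approached.

*Proof.* Put $s=y-p$. The function
$$F(p,y)=\tfrac12a(p)s^2-f(p)s-g(p)$$
vanishes for $y=p_{n\pm1}$. For $y=p_{n+1}$, Eq. (2) reads $\dot p=-F_y$ and $\dot y=-f(y)-a(y)s$. For $y=p_{n-1}$, both right-hand sides change sign. Differentiating $F=0$ in time gives $F_p=-f(y)-a(y)s$ wherever $\dot p\neq0$. Written out, this is
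$$g'(p)=f(p)+f(y)-f'(p)s+\tfrac12a'(p)s^2+\big(a(y)-a(p)\big)s .$$
Let $\chi=f'+3a$. It is continuous on $I$, because (2) gives $\ddot p\ne0$ at the crest and the trough. The last identity becomes
$$g'(p)-2f(p)=\int_p^{y}\big[\chi(z)-\chi(p)+\Sigma(p,z)\big]dz,\qquad y=p_{n\pm1},\tag{10}$$
where
$$\Sigma(p,z)=(z-p)\big(a'(p)+a'(z)\big)-2\big(a(z)-a(p)\big)=\int_p^z a'''(v)(z-v)(v-p)\,dv .$$
Thus $\Sigma$ is antisymmetric and $|\Sigma|\le M|z-p|^3/6$. Subtracting the two versions of (10) eliminates $g$:
$$\int_{p_{n+1}}^{p_{n-1}}\big[\chi(z)-\chi(p)+\Sigma(p,z)\big]dz=0 .\tag{11}$$

Equation (11) says that $\chi$ equals its own average between the two neighbors, up to a source controlled by $a'''$. Let $D=\max|p_{n+1}-p_n|\le H$. Appendix A proves the following.

**Lemma 1.** *Under the hypotheses of Theorem 1, $r\bar a\le C$ and $\max\chi-\min\chi\le CMD^2H$.*

The function $f-W'/2$ vanishes at both ends of $I$, and its derivative is $\chi$ minus a constant. Hence $|f-W'/2|\le CMD^2H^2$. By (10), $|g'-2f|\le CMD^3H$. Integrating $g'-W'$ from the upper end of $I$, we obtain
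$$|f-W'/2|\le C\bar a\delta D,\qquad |g-W|\le C\bar a\delta D^2 .\tag{12}$$
Insert these bounds into (7), use $|f|\le\bar aD$, and divide by $2a^2$. This gives (9) with $D^2$ in place of $\max\dot u^2$. Finally, $D\le r\bar a\max|\dot u|\le C\max|\dot u|$. ∎

The theorem shows where a quartic comes from. If $a$ is a polynomial of degree at most two, then $\delta=0$ and
$$\dot p^2=\tfrac14W'^2+2aW$$
holds exactly, at every amplitude. The terms of degree six and five cancel, so the right-hand side is a quartic in $p$. These are the integrable lattices of Volterra and modified Volterra type [15].

For general $a$, replace $a$ in (8) by its quadratic Taylor polynomial at the crest. Then (12) shows that $\dot p^2$ lies within $C\delta(1+\delta)\bar a^2H^2$ of a quartic in $p$.

Conversely, $f=W'/2$ fails for every $q$ if $a'''$ has no zero in $I$. Indeed, if $\chi$ were constant, multiplying (11) by $p$ and integrating would give $\iint(z-p)\Sigma=0$, although the integrand has the sign of $a'''$. A related obstruction to integrability arises in long-wave expansions of FPUT chains [16].

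## IV. The Kac–van Moerbeke Potential

For $\Phi=e^u$ we have $a(p)=p$. Let $0<\lambda_1<\lambda_2<\lambda_3$ have elementary symmetric functions $\sigma_1,\sigma_2,\sigma_3$, and put $b=\sigma_1^2-4\sigma_2$. The choice $W=-p^3+\sigma_1p^2+bp-b\sigma_1-8\sigma_3$, with $f=W'/2$ and $g=W$, gives
$$2F=(py-b)(p+y-2\sigma_1)+16\sigma_3,$$
$$4\dot p^2=Q:=R^2-64\sigma_3p,\qquad R=p^2-2\sigma_1p+b .\tag{13}$$
The roots of $Q$ are $(\sqrt{\lambda_3}\pm\sqrt{\lambda_2}\pm\sqrt{\lambda_1})^2$. Between the middle two, $(\sqrt{\lambda_3}\pm(\sqrt{\lambda_2}-\sqrt{\lambda_1}))^2$, the curve $F=0$ has a symmetric oval.

Let $y^*$ be the other root of $F(p,\cdot)$. The map $(p,y)\mapsto(y^*,p)$ is a product of two involutions that reverse the flow
$$\dot p=-F_y,\qquad \dot y=F_p .\tag{14}$$
On the oval it is therefore the time-$r$ map of this flow, for some $r\in(0,L)$. Since $2\dot p=p(y^*-y)$, the function $p(t-nr)$ solves (2), and the sign of $\dot p$ forces $r<L/2$. These are the known elliptic wave trains [10,17]. The limit $\lambda_2\to\lambda_1$ is the constant $\lambda_3$. The limit $\lambda_2\to\lambda_3$ is a solitary wave with background $\lambda_1$.

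The next proposition is essentially classical [9,10]. Appendix B proves it in our variables. Write $\partial_j=\partial/\partial\lambda_j$ and $w^2=\zeta\prod_j(\zeta-\lambda_j)$.

**Proposition 1.** *The delay and the period are*
$$r=\int_{-\infty}^0\frac{d\zeta}{2w},\qquad L=\int_{\lambda_1}^{\lambda_2}\frac{d\zeta}{w}.$$
*The map $\sigma\mapsto(r,\beta,h)$ has nonzero Jacobian, also at $\lambda_2=\lambda_3$. Each coordinate line $\lambda_j$ solves (5), with speed*
$$V_j=2\lambda_j-\sigma_1+2\zeta_j,\qquad \zeta_j=\int_{\lambda_1}^{\lambda_2}\frac{\zeta(\lambda_j-\zeta)}{w}d\zeta\Big/\int_{\lambda_1}^{\lambda_2}\frac{\lambda_j-\zeta}{w}d\zeta .$$
*Moreover, $V_1<V_2<V_3$ and $\partial_2V_2\ge1$.*

The KvM DSW, which we call $\Gamma_0$, is thus given by $\lambda_1=e^{u_+}$, $\lambda_3=e^{u_-}$ and $c=V_2$. Its edge speeds are
$$c_-^0=2\lambda_1-\lambda_3,\qquad c_+^0=\frac{\sqrt{\lambda_3(\lambda_3-\lambda_1)}}{\operatorname{arcosh}\sqrt{\lambda_3/\lambda_1}} .\tag{15}$$
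For the unit step of [3] these equal about $-0.72$ and $1.99$. The simulation reported there gives $-0.71$ and $1.98$, and the fitted ODE gives $-0.73$ and $2.10$.

To test nesting along a curve of wave trains, let $\partial$ be the derivative along the curve at fixed $t$, and define
$$Z=\dot p\,\partial\dot p-\ddot p\,\partial p .$$
This is the derivative of $\dot p^2/2$ at fixed $p$. At the crest and the trough, it has the sign of the outward motion of the turning point. Hence $Z>0$ means that the loops expand strictly.

On $\Gamma_0$ we have $Z=\partial_2Q/8$, and we claim that this is positive. The polynomial $Q$ is symmetric in $p,\lambda_1,\lambda_2,\lambda_3$. As a function of $\lambda_2$ it is therefore a monic quartic with real roots $(\sqrt p\pm\sqrt{\lambda_3}\pm\sqrt{\lambda_1})^2$. If $p$ is in the range of the wave, the middle two roots satisfy
$$\big(|\sqrt p-\sqrt{\lambda_3}|+\sqrt{\lambda_1}\big)^2\le\lambda_2<\lambda_3<\big(\sqrt p+\sqrt{\lambda_3}-\sqrt{\lambda_1}\big)^2 .$$
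Equality holds only at a turning point, where the root is simple. Between these two roots, $Q$ has exactly one critical point, a maximum. It lies beyond $\lambda_3$, because
$$\partial_2Q\big|_{\lambda_2=\lambda_3}=4(p-\lambda_1)^2(4\lambda_3-\lambda_1-p)>0\quad\text{for }\lambda_1<p\le(2\sqrt{\lambda_3}-\sqrt{\lambda_1})^2 .\tag{16}$$
This proves the claim.

## V. Modulation Theory

We now leave the integrable case.

**Theorem 2.** *Fix any $u_->u_+$ and any smooth function $\Phi_1$, and let $\Phi=e^u+\epsilon\Phi_1(u)$. For all sufficiently small $|\epsilon|$, Eq. (4) has a smooth self-similar solution on an interval $c_-<c<c_+$ with the following properties.*

*(a) As $c\downarrow c_-$, the waves tend to the constant $u_-$. As $c\uparrow c_+$, they tend to a solitary wave with speed $c_+$ and background $u_+$.*

*(b) The loops in the $(u,\dot u)$ plane are strictly nested. They fill the interior of the solitary wave's homoclinic loop, except for the point $(u_-,0)$. On this region they are the orbits of one smooth equation $\ddot u=\mathcal F(u,\dot u)$, which does not depend on $c$ and has $c$ as a first integral.*

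*(c) Every loop satisfies $\dot u^2/2=P(u)$ with relative error $O(\epsilon)$, uniformly in $c$. Also $c_\pm=c_\pm^0+O(\epsilon)$.*

The proof uses three lemmas. The first is proved in Appendix B. The other two, proved in Appendix C, treat the edges, where (5) is singular.

**Lemma 2.** *Let $Y$ be an even solution of the equation linearized about a KvM wave, with $r,\beta,h$ held fixed. Suppose that the wave is a wave train and $Y(t+L)-Y(t)$ is a constant multiple of $\dot p$, or that the wave is solitary and $Y$ decays exponentially. Then $Y=0$.*

**Lemma 3 (trailing edge).** *Let $r_0$ be close to the trailing value of $r$ on $\Gamma_0$, and let $\epsilon$ be small. Then (5) has a solution curve that starts at the constant $u_-$ with delay $r_0$. It is smooth in $r_0$, $\epsilon$ and an amplitude parameter $\xi\in[0,\xi_0]$. The functions $c$ and $Z/\xi$ are smooth up to $\xi=0$, where $Z/\xi>0$. For $\epsilon=0$, the curve is a coordinate line $\lambda_2$.*

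**Lemma 4 (leading edge).** *Take a wave of $\Gamma_0$ sufficiently near the leading edge, with period $L_0$. For small $\epsilon$, every nearby wave with period $L_0$ starts a solution curve of (5), parametrized by $L\ge L_0$, on which $dc/dL>0$ and $Z>0$. The curve converges to a solitary wave, and $c$ converges to its speed. This speed and the background $p_\infty$ depend smoothly on the initial wave and on $\epsilon$. For $\epsilon=0$, the curve is a coordinate line $\lambda_2$.*

*Proof of Theorem 2.* We construct waves as fixed points of
$$u(t)=\beta+\tfrac12\int_{t-r}^{t+r}\Phi'(u)\,d\tau\tag{17}$$
among even continuous functions, with the period rescaled to $2\pi$. The right-hand side is $C^1$ in $u$ and the parameters, and its linearization is compact. Solutions given by the implicit function theorem are smooth in $t$ and in the parameters, as one sees by differentiating (17) repeatedly.

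Consider the compact arc of $\Gamma_0$ between the regions of Lemmas 3 and 4. Solve (17), with $h$ prescribed, for the unknowns $(u,L)$. The linearization is Fredholm of index zero, and it is injective by Lemma 2. Near this arc, the waves therefore depend smoothly on $(r,\beta,h,\epsilon)$.

Equation (5) is now an eigenvalue problem for a smooth $3\times3$ matrix. Its eigenvalues are simple by Proposition 1, so the direction $\partial_2$ continues to a smooth direction field. On overlaps, the waves and directions agree with those of Lemmas 3 and 4, by local uniqueness and simplicity.

Follow the curve of Lemma 3 along this field and then apply Lemma 4. This defines a smooth function $p_\infty(r_0,\epsilon)$. For $\epsilon=0$ we have $p_\infty=\lambda_1$, where $r_0=r(\lambda_1,\lambda_1,e^{u_-})$. Since $\partial_jr<0$, we get $\partial p_\infty/\partial r_0\ne0$. We can therefore choose $r_0(\epsilon)$ smoothly so that $p_\infty=\Phi'(u_+)$.

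Up to the period $L_0$, the derivative of $c$ and the function $Z$ (divided by $\xi$ near the trailing edge) are continuous on a compact set. They are positive for $\epsilon=0$, so they stay positive for small $\epsilon$. Lemma 4 covers the rest of the curve. Since $Z>0$ implies $(\dot p,\ddot p)\ne0$, no new extrema appear, and all the waves are wave trains. This proves (a).

The loops expand strictly and continuously from a point to the homoclinic loop, so they fill its interior. The Jacobian of $(t,c)\mapsto(u,\dot u)$ is a nonzero multiple of $Z$. Hence $c$ and $\ddot u$ are smooth functions of $(u,\dot u)$, which proves (b).

Finally, all the waves lie in one compact range, on which $a'''=O(\epsilon)$, and $K$ stays away from $\pi$. Theorem 1 and the smooth dependence on $\epsilon$ give (c). ∎

## VI. Conclusions & Future Challenges

The planar energy relationship of [3] can be derived from the lattice. The deviation from Eq. (8) solves an averaging equation whose only source is the third derivative of $\Phi''$ with respect to $\Phi'$. Near the KvM lattice, the observed nesting holds exactly within modulation theory, for steps of any size.

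Several questions remain. Theorem 2 concerns Eq. (4), and we have not proved that lattice solutions with step data converge to the modulated wave. The admissible size of $\epsilon$ depends on the step and is not quantified. The polynomial potential of [3] is covered by Theorem 1 but not by Theorem 2, and for a unit step its $\delta$ is not small near the leading edge. It would also be interesting to find the analogue of (11) for FPUT chains.

## Appendix A: The Oscillation Estimate

We prove Lemma 1. Use $x=t/r\in(0,\ell)$, where $\ell=\pi/K$, and the measure $dm=|dp|$. The values between $p_{n+1}$ and $p_{n-1}$ are taken on the interval $N(x)=\{y:(x,y)\in\mathcal R\}$, where
$$\mathcal R=\{(x,y):|x-y|<1,\ 1<x+y<2\ell-1\}.$$
The set $\mathcal R$ is symmetric. Put $\rho(x)=m(N(x))$. Equation (2) reads
$$dm=\tfrac12\,ra\,\rho\,dx .\tag{A1}$$

**Cells.** Let $\eta_0=\frac1{10}\min(1,\pi/K_0-1)$. Divide $(0,\ell)$ into equal cells of length $\eta\in[\eta_0/2,\eta_0]$. Call the first two and the last two *outer*, and the others *inner*. Call two cells *linked* if their product lies in $\mathcal R$.

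The interval $N(x)$ has length $2\min(x,\ell-x,1,\ell-1)$, and its endpoints are 1-Lipschitz in $x$. Consequently, any two adjacent inner cells are linked to a common cell. Also, if $x$ is in an outer cell, then $N(x)$ meets only inner cells.

Evaluating (A1) at the maximum of $dm/dx$ gives $r\bar a\ge1$, so $r\min a\ge1/\Lambda$. For linked cells $U,U'$, Eq. (A1) gives
$$m(U)\ge\tfrac12\eta\,r\,(\min a)\,m(U').$$
Linked cells therefore have comparable masses. Using the inequality in both directions gives $r\bar a\le2\Lambda/\eta$, which is the first assertion of the lemma.

It follows that adjacent inner cells have comparable masses. By (A1), the mass of an outer cell is at most $C$ times that of the nearest inner cell. Thus, if $U$ is inner, every cell within distance 5 has mass at most $Cm(U)$, and $\rho\le Cm(U)$ within distance 3.

**The dual problem.** Define $d\mu=\rho\,dm$ and $\mathcal M\psi=\rho^{-1}\int_{N(x)}\psi\,dm$. The operator $\mathcal M$ is self-adjoint on $L^2(\mu)$. It is Hilbert–Schmidt, because $\int dm/\rho<\infty$ by (A1). Moreover,
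$$\int(\psi-\mathcal M\psi)\psi\,d\mu=\tfrac12\iint_{\mathcal R}\big(\psi(x)-\psi(y)\big)^2dm\,dm ,\tag{A2}$$
so its fixed points are the constants. Let $\phi$ be continuous, with $\int\phi\,d\mu=0$ and $\int|\phi|\,d\mu\le1$. By the Fredholm alternative we can solve $\psi-\mathcal M\psi=\phi$. Equation (11) and the antisymmetry of $\Sigma$ give
$$\int\chi\phi\,d\mu=\tfrac12\iint_{\mathcal R}\Sigma\big(p(x),p(y)\big)\big(\psi(x)-\psi(y)\big)\,dm\,dm .\tag{A3}$$

**Level sets.** We estimate $\psi$ by a level-set argument in the style of Stampacchia. Integrating its equation over $\{\psi>\tau\}$ gives
$$\iint_{\mathcal R\cap\{\psi(x)>\tau\ge\psi(y)\}}\big(\psi(x)-\psi(y)\big)\,dm\,dm\le1 .$$
The same holds for $-\psi$. Let $\tau_U$ be an $m$-median of $\psi$ on the cell $U$. Taking $\tau=\tau_{U'}$, we obtain
$$m(U')\int_U|\psi-\tau_{U'}|\,dm\le4\qquad\text{for linked }U,U'.$$
A median minimizes the $L^1$ deviation. Hence, for an inner cell $U$, we have $\int_U|\psi-\tau_U|\,dm\le C/m(U)$, and the median on an adjacent inner cell differs from $\tau_U$ by at most $C/m(U)^2$. Therefore
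$$\int_{U'}|\psi-\tau_U|\,dm\le C/m(U)$$
for every inner cell $U'$ within distance 5 of $U$.

On outer cells we use $|\psi-\tau_U|\le\mathcal M|\psi-\tau_U|+|\phi|$, in which $\mathcal M$ samples only inner cells. Together these bounds give $\int|\psi-\tau_U|\,d\mu\le C$ over the points within distance 2 of $U$.

Attach each outer cell to the nearest inner cell, and split (A3) according to the cell containing $x$. On the part belonging to $U$, the integral of $|\psi(x)-\psi(y)|$ is at most $C$, and $|\Sigma|\le CMD^2m(U)$. Summing over $U$ gives $|\int\chi\phi\,d\mu|\le CMD^2H$. The supremum over $\phi$ is $\frac12(\max\chi-\min\chi)$. ∎

## Appendix B: The KvM Wave Family

**Proof of Proposition 1.** On $F=0$, put $4\zeta=2\sigma_1-p-y$. Then
$$\tfrac12(p+y)=\alpha:=\sigma_1-2\zeta,\qquad py=b+4\sigma_3/\zeta,\qquad \dot\zeta=\zeta(\alpha-p),\qquad \dot\zeta^2=4w^2 .$$
So $\zeta$ oscillates in $[\lambda_1,\lambda_2]$, which gives the formula for $L$. The values $\zeta(t)$ and $\zeta(t+r)$ are the two roots of
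$$4p\zeta^2+R(p)\zeta+4\sigma_3=0,\qquad p=p(t).$$
As $p\to\infty$, these roots are
$$-p/4+O(1)\qquad\text{and}\qquad-(4\sigma_3/R)\big(1+O(p^{-3})\big).\tag{B1}$$

The time-$r$ map is a translation of the elliptic curve. By (B1), it joins a point over $\zeta=\infty$ to $\zeta=0$. Thus $r=\pm\int_{-\infty}^0d\zeta/2w$ modulo periods. Both $r$ and the integral lie in $(0,L/2)$, since the integrals of $1/w$ over $(-\infty,0)$ and $(\lambda_3,\infty)$ add up to $L$. They are therefore equal. In particular, $\partial_jr<0$.

Let $\theta=b/2+2\sigma_1\zeta-4\zeta^2$, and let $\alpha_j,\theta_j$ be the values of $\alpha,\theta$ at $\zeta=\lambda_j$. Put $\Pi_j=\prod_{i\ne j}(\zeta-\lambda_i)$. Differentiation at fixed $\zeta$ gives
$$\partial_j\frac{\alpha}{w}=\alpha_j\,\partial_j\frac1w,\qquad \partial_j\frac{py}{2w}=\theta_j\,\partial_j\frac1w-2\,\partial_\zeta\frac{\Pi_j}{w}.\tag{B2}$$
We integrate these identities along contours on the curve that avoid the branch points. Over a period, they give
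$$\partial_j(L,-L\langle p\rangle,-LJ)=(1,-\alpha_j,-\theta_j)\,\partial_jL .$$

Next integrate over $[t,t+r]$ with $p(t)$ fixed, and use (3). At the two ends, $\dot\zeta=\pm\zeta(\alpha-p)$. Only boundary terms remain:
$$\partial_j\beta+\alpha_j\partial_jr=\sum\frac{(\alpha-\alpha_j)\partial_j\zeta}{\zeta(\alpha-p)},\qquad \partial_jh+\theta_j\partial_jr=\sum\frac{(py/2-\theta_j)\partial_j\zeta-2\Pi_j}{\zeta(\alpha-p)} .$$
The sums run over the two roots. They are rational in $p$ and also independent of $p$, so we may let $p\to\infty$. Use (B1), noting that the small root has $\partial_j\log|\zeta|=1/\lambda_j+2/p+O(p^{-2})$. Both terms of the first sum tend to $0$. The terms of the second tend to $-1$ and $+1$. Hence
$$\partial_j(r,\beta,h)=(1,-\alpha_j,-\theta_j)\,\partial_jr ,$$
and (5) holds with $\nu=\partial_jL/\partial_jr$.

The Vandermonde factors cancel in the Jacobian of $\sigma\mapsto(r,\beta,h)$, which equals $\pm8\prod_j\partial_jr$. This extends to $\lambda_2=\lambda_3$, because $(r,\beta,h)$ are smooth functions of $\sigma$ computed from (14) on a bounded time interval.

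Since $\Phi=p$, comparing $d\langle\Phi\rangle$ and $d\langle p\rangle$ in (6) gives $V_j=(J-\theta_j)/(\langle p\rangle-\alpha_j)$. We have $\langle p\rangle=\langle\alpha\rangle$. We also have $J=\langle\theta\rangle$, because $py/2-\theta=2\frac{d}{dt}(w/\zeta)$. This yields the stated formula for $V_j$. In terms of the mean $\bar\zeta$ and the variance $v$ of $\zeta(t)$, it reads
$$\zeta_j=\bar\zeta-\frac{v}{\lambda_j-\bar\zeta}.$$
Thus $V_3>V_2$. The inequality $V_2>V_1$ is equivalent to $\langle(\lambda_2-\zeta)(\zeta-\lambda_1)\rangle>0$, which holds.

Finally, in the manner of Levermore [18], differentiate $\int(\lambda_2-\zeta)(\zeta-\zeta_2)\,d\zeta/w=0$ with respect to $\lambda_2$. This gives
$$\partial_2V_2=1+2\partial_2\zeta_2=1+\frac{\bar\zeta-\zeta_2}{\lambda_2-\bar\zeta}\ge1 .\qquad∎$$

**Proof of Lemma 2.** For any KvM solution and any constant $\sigma_1$, the quantity $\Psi_n=p_n(p_{n+1}+p_n+p_{n-1}-2\sigma_1)$ satisfies
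$$2\dot\Psi_n=-p_n(\Psi_{n+1}-\Psi_{n-1}).$$
On our wave, $\Psi\equiv b$. Its variation $\Psi^1$ in the direction $Y$ therefore satisfies the same linear equation. The function $\Psi^1$ is even, and it is periodic or decaying. Hence $\dot\Psi^1/\dot p$ is a fixed point of $\mathcal M$ in $L^2(\mu)$. It is constant by (A2), which also holds for $\ell=\infty$.

Thus $\Psi^1=2\sigma_1^1p+b^1$ for some constants $\sigma_1^1,b^1$. This is the linearization of $\Psi=b$, with variations $\sigma_1^1,b^1$ of the parameters. Use it to eliminate the sites $n-1$ and $n+2$ from the linearized lattice equation. Then the pair $(Y(t),Y(t-r))$ solves the linearization of (14).

Choose the variation of $\sigma_3$ so that the linearization of $F=0$ holds at $t=0$. The linearization of $F_y=0$ also holds there, because $Y$ is even. These two conditions determine the initial data, since $F_pF_{yy}\ne0$ at the crest.

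The pair therefore equals the derivative of $(p(t),p(t-r))$ along the family of Sec. IV. Comparing the two components shows that this derivative leaves $r$ fixed. By (3), it also leaves $\beta$ and $h$ fixed. The Jacobian in Proposition 1 is nonzero, so $Y=0$. ∎

## Appendix C: The Edges of the DSW

Let $G=(\Phi')^{-1}$. Near either edge, let $p_*$ be the nearby constant solution of (17), so that $G(p_*)-rp_*=\beta$. Write $u_*=G(p_*)$, $G'=G'(p_*)$, $\gamma=G'-r$ and $z=p-p_*$. Define
$$I_1=-\int_0^Lz\,dt,\qquad I_2=-\tfrac12\int_0^Lz_nz_{n+1}\,dt,$$
$$\hat h=\Phi(u)-\Phi(u_*)-p_*(u-u_*)-\tfrac12\int_t^{t+r}z_nz_{n+1}\,d\tau .\tag{C1}$$
Then $h=\hat h+\Phi(u_*)-rp_*^2/2$ and $d\beta=\gamma\,dp_*-p_*dr$. System (5) becomes
$$dL=\nu\,dr,\qquad dI_1=(L+\nu\gamma)\,dp_*,\qquad dI_2+I_1\,dp_*=\nu\,d\hat h .\tag{C2}$$

**Proof of Lemma 3.** At the trailing edge of $\Gamma_0$, we have $K=2\arccos\sqrt{\lambda_1/\lambda_3}\in(0,\pi)$. For nearby parameters, define $K$ by $\sin K/K=G'/r$, and put $L_*=2\pi r/K$.

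The symbol $G'-\sin(j\Omega r)/(j\Omega)$ of the linearized equation vanishes at $\Omega=K/r$ only for $j=\pm1$, and it does so transversally. The Crandall–Rabinowitz argument [19] gives waves
$$z=\varsigma\cos\Omega t+O(\varsigma^2),$$
smooth in $(\varsigma,r,p_*,\epsilon)$. The quantities $L,\hat h,I_1,I_2$ are even in $\varsigma$. With $\Delta=G'-r\cos K>0$, we have
$$\hat h=\tfrac14\Delta\varsigma^2+O(\varsigma^4),\qquad I_2=-\tfrac14L_*\varsigma^2\cos K+O(\varsigma^4).$$
Differentiating the relation for $K$ gives
$$\partial_rL_*=-\frac{L_*\cos K}{\Delta},\qquad \partial_r^2L_*=\frac{L_*G'\sin^2K}{\Delta^3}>0,\qquad L_*+\gamma\,\partial_rL_*=\frac{L_*G'(1-\cos K)}{\Delta}>0 .$$

Use $\xi=\hat h^{1/2}$ as the parameter. For smooth functions $L_1$ and $I_*$ of $(r,p_*,\epsilon)$, and up to $O(\xi^4)$,
$$L=L_*+\xi^2L_1,\qquad I_1=\xi^2I_*,\qquad I_2=\xi^2\partial_rL_* .$$
Put $dr/d\xi=x_1$, $dp_*/d\xi=\xi x_2$ and $\nu=\partial_rL_*+\xi x_3$. After division by powers of $\xi$, Eq. (C2) is smooth up to $\xi=0$. There it reduces to
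$$x_1x_3=x_2\,\partial_{p_*}L_*+2L_1,\qquad (L_*+\gamma\,\partial_rL_*)\,x_2=2I_*,\qquad x_1\,\partial_r^2L_*=2x_3 .$$
Any root with $x_1\ne0$ is nondegenerate.

The curve $\Gamma_0$ supplies such a root. Its amplitude is smooth in $\lambda_2$ with nonzero derivative, so it is smooth in $\xi$ with $dr/d\xi\neq0$. At $\xi=0$, the last two equations of (C2) force $\nu=\partial_rL_*$ and $dp_*/d\xi=0$.

The implicit function theorem now turns (C2) into a smooth ODE for $(r,p_*)$. We solve it with initial data $(r_0,\Phi'(u_-))$. At $\xi=0$ we have $\nu r-L=-L_*G'/\Delta\ne0$, so $c$ is smooth. Finally, $Z=\Omega^2\varsigma\,d\varsigma/d\xi+O(\xi^2)$. ∎

**Proof of Lemma 4.** All estimates below are uniform for $(r,p_*,\epsilon)$ near the leading edge of $\Gamma_0$. There $\gamma>0$. Define $\kappa>0$ by $\sinh(\kappa r)/\kappa=G'$, and note that $\partial_r\kappa<0$. The letter $\vartheta$ denotes small positive constants.

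*Solitary waves.* The operator $Y\mapsto G'Y-\frac12\int_{t-r}^{t+r}Y$ is invertible, by a Neumann series, on bounded continuous functions. The same is true with any exponential weight of rate below $\kappa$. The linearization at the KvM solitary wave is a compact perturbation of this operator. Its bounded solutions therefore decay exponentially, and the even ones vanish by Lemma 2.

The implicit function theorem, with a weight of rate near $3\kappa/4$, gives solitary waves $p_*+S(t)$ that are smooth in the parameters. For nonreal $k$, we have $|\sinh(kr)/k|<\sinh(r\operatorname{Re}k)/\operatorname{Re}k$. Hence the only zeros of $G'-\sinh(kr)/k$ in the strip $|\operatorname{Re}k|\le\kappa+\vartheta$ are the simple zeros $\pm\kappa$. Shifting the contour in the Fourier inversion gives
$$S(t)=S_0e^{-\kappa|t|}+O\big(e^{-(\kappa+\vartheta)|t|}\big).\tag{C3}$$
This expansion may be differentiated in $t$ and in the parameters. For $\epsilon=0$, Eq. (13) has a double root at $p_*$, so $S$ is asymptotic to a positive real exponential. Its rate must be $\kappa$. Thus $S_0>0$ for all nearby parameters.

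*Long waves.* Put $E=e^{-\kappa L/2}$. Write $O_*(g)$ for a term which, together with each of its derivatives in $t$, $L$ and the parameters, is bounded by $g$ times a power of $L$. The function $p_*+\sum_jS(t-jL)$ solves the wave equation up to $O_*(E^2)$.

For large $L$, the linearization at this function is uniformly invertible on even $L$-periodic functions. Otherwise, normalized approximate null vectors would converge locally to a bounded even solution of the solitary wave linearization, hence to zero. Their maxima would then lie in the tails, which is impossible because $r<G'$.

The contraction principle and differentiation of the equation now give waves with
$$z=S(t)+S(t-L)+O_*(E^2),\qquad 0\le t\le L/2+r .\tag{C4}$$
For $\epsilon=0$ they are the waves of Sec. IV, by local uniqueness. Consequently $I_k=I_k^\infty+O_*(E^2)$, where $I_k^\infty$ is the corresponding integral for $S$. Evaluating (C1) at $t=L/2$ gives
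$$\hat h=-h_0E^2\big(1+O_*(E^\vartheta)\big),\qquad h_0=S_0^2(r\cosh\kappa r-G')>0 .$$

For $\epsilon=0$ and $\lambda_2=\lambda_3$, the formulas of Appendix B give
$$I_2^\infty=-2\lambda_1\int_{\lambda_1}^{\lambda_3}\frac{(\lambda_3-\zeta)\,d\zeta}{\zeta^{3/2}(\zeta-\lambda_1)^{1/2}} .$$
Both $I_2^\infty$ and $r$ have negative derivative in $\lambda_3$. Hence $\partial_rI_2^\infty>0$.

*The modulation curve.* Let primes denote $d/dL$, so that $\nu=1/r'$. Put $r'=Ex_1$ and $p_*'=E^2x_2$. Equation (C2) becomes
$$\gamma x_2=x_1^2\,\partial_rI_1^\infty+O_*(E),\qquad x_1^2\,\partial_rI_2^\infty=\kappa h_0+O_*(E^\vartheta).$$
For large $L$ there are two nondegenerate roots, one for each sign of $x_1$. For both, the speed $c=1/(r-Lr')$ is close to $1/r$.

For $\epsilon=0$ we have $V_1\to\lambda_1<1/r$ as $\lambda_2\to\lambda_3$. The two roots therefore correspond to $V_2$ and $V_3$, and $V_2$ is the one with $x_1<0$. We choose that root.

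The result is an ODE for $(r,p_*)$ whose right-hand side is exponentially small, together with its derivatives. Its solutions converge as $L\to\infty$, and their limits depend smoothly on the data and on $\epsilon$. Moreover, $r''=-\frac\kappa2r'(1+o(1))>0$. Hence
$$c'=\frac{Lr''}{(r-Lr')^2}>0,$$
and $c$ tends to the limiting value of $1/r$.

*Nesting.* Write $[f,g]=f\dot g-\dot fg$, so that $Z=[\dot p,\partial p]$. On $0\le t\le L/2$, Eq. (C4) gives $\partial p=r'\partial_rS(t)-\dot S(t-L)+O_*(E^2)$. Therefore
$$Z=r'[\dot S,\partial_rS]-[\dot S,\dot S(\cdot-L)]+O_*(E^2)\,e^{-\kappa t}.$$

We have $[\dot S,\partial_rS]\le-c_0e^{-2\kappa t}$ for some $c_0>0$. For bounded $t$, this follows from (16) and continuity in the parameters. For large $t$, it follows from (C3), which gives the leading term $\kappa(\partial_r\kappa)S_0^2e^{-2\kappa t}$.

Again by (C3),
$$-[\dot S,\dot S(\cdot-L)]=2\kappa^3S_0^2E^2\big(1+O(e^{-\vartheta t})\big).$$
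This term is positive beyond a fixed time, and before that time it is dominated by the first term of $Z$. For large $L$, the two terms together therefore exceed
$$c_1\big(Ee^{-2\kappa t}+E^2\big)\ge2c_1E^{3/2}e^{-\kappa t}$$
for some $c_1>0$. This dominates the remainder, so $Z>0$. ∎

## References

[1] G. B. Whitham, *Linear and Nonlinear Waves* (Wiley, 1974).

[2] A. V. Gurevich and L. P. Pitaevskii, Sov. Phys. JETP **38**, 291 (1974).

[3] C. Chong, M. Herrmann and P. G. Kevrekidis, *Dispersive shock waves in lattices: A dimension reduction approach*, arXiv:2206.06413.

[4] G. A. El, Chaos **15**, 037103 (2005).

[5] P. Sprenger, C. Chong, E. Okyere, M. Herrmann, P. G. Kevrekidis and M. A. Hoefer, *Hydrodynamics of a discrete conservation law*, arXiv:2404.16750.

[6] S. Yang, *Nonlinear dispersive waves in the discrete modified KdV equation*, arXiv:2604.02703.

[7] C. Chong, P. G. Kevrekidis, G. Biondini and W. Reichel, *Traveling and dispersive shock waves in a two-dimensional Fermi–Pasta–Ulam–Tsingou lattice*, arXiv:2606.30353.

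[8] C. Chong, A. Geisler, P. G. Kevrekidis and G. Biondini, *Integrable approximations of dispersive shock waves of the granular chain*, arXiv:2402.08218.

[9] A. M. Bloch and Y. Kodama, SIAM J. Appl. Math. **52**, 909 (1992).

[10] V. L. Vereschagin, *Asymptotics for solution to the Cauchy problem for Volterra lattice with step-like initial values*, arXiv:solv-int/9702005.

[11] G. Biondini, C. Chong and P. G. Kevrekidis, *On the Whitham modulation equations for the Toda lattice and the quantitative characterization of its dispersive shocks*, arXiv:2312.10755.

[12] S. Benzoni-Gavage, C. Mietka and L. M. Rodrigues, *Modulated equations of Hamiltonian PDEs and dispersive shocks*, arXiv:1911.10067.

[13] G. Iooss, Nonlinearity **13**, 849 (2000).

[14] M. Herrmann, Math. Models Methods Appl. Sci. **22**, 1150002 (2012).

[15] R. Yamilov, J. Phys. A **39**, R541 (2006).

[16] M. Gallone, A. Ponno and B. Rink, *Korteweg–de Vries and Fermi–Pasta–Ulam–Tsingou: asymptotic integrability of quasi unidirectional waves*, arXiv:2010.03520.

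[17] A. N. W. Hone, J. A. G. Roberts and P. Vanhaecke, Nonlinearity **37**, 095028 (2024).

[18] C. D. Levermore, Commun. Partial Differ. Equ. **13**, 495 (1988).

[19] M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. **8**, 321 (1971).
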